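\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}

\newcommand\gr{\operatorname{Gr}}
\newcommand\res{\operatorname{Res}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cH{{\mathcal H}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cO{{\mathcal O}}
\newcommand\wt{\widetilde}

\begin{document}

\title[Bilinear equations of Hurwitz schemes]{Bilinear equations of Hurwitz schemes\\ in the infinite Grassmannian}
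\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hurwitz scheme of smooth coverings with formal
parameters is an open subscheme of the locus of the Sato
Grassmannian defined by two linear equations and one hierarchy of
Hirota type. This eliminates the trilinear equations of Mu\~noz
Porras and Plaza Mart\'{\i}n, holds in every index, and prescribes
the genus of the base curve. Every solution of the system
determines a smooth covering. For the closed Hurwitz scheme, which
includes singular curves, we decide when quadrics suffice, apart
from one family of invariants.
\end{abstract}

\maketitle

\section{Introduction}

A finite covering $Y\to X$ of curves, with formal parameters along
one fibre, defines a point of an infinite Grassmannian $\gr(V)$
through the Krichever map (\cite{AB,LM}). J.M. Mu\~noz Porras and
F.J. Plaza Mart\'{\i}n proved in~\cite{MP2} that the resulting
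Hurwitz scheme consists of the subspaces $U$ with
$$1\in U,\qquad U\cdot U\subseteq U,\qquad \Tr(U)\subseteq U,$$
and they turned these conditions into equations for the
$\tau$-function (Theorems~4.8 and~4.12 there). The equations are
linear, trilinear and bilinear, respectively. The trilinear ones go
back to~\cite{MP1} and, as is observed in~\cite{MP2}, they are not
a soliton hierarchy. One value of the index is excluded, and the
problem of expressing the genus of $X$ by equations is left open.
The theory was extended to several fibres in~\cite{MP3}, and the
functorial Krichever correspondence has been developed further by
A. Polishchuk (\cite{Po}) and by D. Badulin and V. Levashev
(\cite{BL}). All these works keep the condition $U\cdot U\subseteq U$.

The aim of this paper is to decide whether bilinear equations alone
can characterize Hurwitz schemes.

We first show that the trace condition and the genus of $X$ amount
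to a single \emph{linear} equation (Theorem~\ref{thm:trace}). We
then replace $U\cdot U\subseteq U$ by the weaker condition
$\res(fg\,dh)=0$ for $f,g,h\in U$. It looks trilinear, but it is
equivalent to a bilinear hierarchy (Theorem~\ref{thm:hirota}). For
a fibre with one point and $Y$ of genus $g$, the hierarchy reads
$$\res_{w=0}\; w^{-3g-2}\exp\Big(-\sum_{k\geq1}\frac{2t_k+s_k}{w^k}\Big)
\,\tau(t+2[w])\,\tau(s+[w])\,dw\,=\,0 .$$
Let $\cZ$ be the scheme defined by this hierarchy and the two
linear equations. Our main result, Theorem~\ref{thm:main}, states
that the Hurwitz scheme of smooth coverings is an open subscheme of
$\cZ$, given by an explicit rank condition. There is no restriction
on the index, the genera or the type of the fibre. Moreover, every
solution of the system is commensurable with a unique smooth
covering (Theorem~\ref{thm:solutions}).

Section~\ref{sec:degree} examines how far this can be improved.
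Linear equations do not suffice near a covering ramified outside
the marked fibre (Proposition~\ref{prop:linear}). Over a smooth
base and in degree at least $3$, quadrics suffice near a covering
if and only if $Y$ is smooth (Theorem~\ref{thm:local}). Thus the
closed Hurwitz scheme is in general not an intersection of
quadrics, and Theorem~\ref{thm:global} lists the cases in which it
is. The list is complete except for base genus $1$, degree at least
$3$ and a single simple ramification point outside the marked
fibre. We do not settle that case.

Some ingredients are well known. The isotropy condition
$\res(f\,dh)=0$ is central in~\cite{AD}. The relation between the
residue theorem and the Heisenberg algebra comes from~\cite{T,W}.
Linear equations for the subspaces invariant under a nilpotent
operator are studied in~\cite{MWY}, and Theorem~\ref{thm:trace} is
an easier analogue for a projector. Theorem~\ref{thm:solutions} is
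close in spirit to the Freiman theorem for function fields
of~\cite{CZ}, which is not used here.

All schemes and algebras are defined over $\C$.

\section{Infinite Grassmannians and Pl\"ucker coordinates}

Fix positive integers $e_1,\dots,e_r$ with sum $n$. Put
$$V=\prod_{i=1}^r\C((z_i)),\qquad V_+=\prod_{i=1}^r\C[[z_i]],\qquad
V_-=\prod_{i=1}^r z_i^{-1}\C[z_i^{-1}] .$$
The element $z=(z_1^{e_1},\dots,z_r^{e_r})$ makes $V$ an algebra of
dimension $n$ over $V^0:=\C((z))$. If $\Tr$ is its trace and
$V':=\ker\Tr$, then $V=V^0\oplus V'$, and $V_+$ and $V_-$ split
accordingly. Let $\Omega=\prod\C((z_i))dz_i$ and
$\Omega_+=\prod\C[[z_i]]dz_i$, and let $\res\colon\Omega\to\C$ be
the sum of the $r$ residues. For $\eta\in\C((z))dz$ one has
$\res(v\eta)=\res_{z=0}\Tr(v)\eta$. A subscript $R$ indicates
series with coefficients in a ring $R$.

Let $\gr(V)$ be the infinite Grassmannian of $(V,V_+)$
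(\cite{SS,AMP}). The index $\chi(U)$ of a point is that of
$U\to V/V_+$, and $\gr^\chi(V)$ is the component of index $\chi$.
The same definitions apply to $V^0$, $V'$ and $\Omega$. We use the
following standard facts freely.
\begin{itemize}
\item The annihilator $U^\perp\subset\Omega$ is a point of
$\gr(\Omega)$ of index $-\chi(U)$, and $U^{\perp\perp}=U$.
\item If $U\subseteq U'$ are $R$-valued points, then $U'/U$ is
locally free of rank $\chi(U')-\chi(U)$, compatibly with base
change.
\item Over a field, a subspace of finite codimension in a point is
again a point. Every point contains elements with any prescribed,
sufficiently large, pole orders in the $r$ components. Such
elements are units of $V$.
\end{itemize}

The monomials $z_i^k$ form a topological basis of $V$. Each set
$\Sigma$ of monomials that differs from the basis of $V_-$ in
finitely many elements gives a Pl\"ucker coordinate $p_\Sigma$. On
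the chart $p_\Sigma\neq0$, a point $U$ has the basis
\begin{equation}\label{eq:chart}
u_\alpha=\alpha+\sum_{\beta\notin\Sigma}x_{\alpha\beta}\,\beta\quad(\alpha\in\Sigma),
\qquad x_{\alpha\beta}=\pm\,p_{\Sigma-\alpha+\beta}/p_\Sigma .
\end{equation}
Up to a unit, the semi-infinite product $\bigwedge u_\alpha$ is the
formal sum $\tau=\sum p_\Sigma|\Sigma\rangle$. Vectors act on such
sums by exterior product, and continuous linear forms act by
contraction $\iota$. We write $\alpha^*\in\Omega$ for the form dual
to $\alpha$ and $\iota_\alpha$ for the contraction with it.

For $f\in V_R$, let $J(f)$ be the normally ordered operator induced
by multiplication by $f$, so that $J(1)\tau=\chi(U)\tau$. These
operators satisfy the Heisenberg relation
$[J(f),J(h)]=\pm\res(f\,dh)$ (see~\cite{KL}). Let $\pi_-$ be the
projector onto $V_-$ along $V_+$. For an operator with open kernel
and bounded image, $\tr$ denotes its trace, which is the finite sum
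of its diagonal entries (\cite{T}).

\begin{lem}\label{lem:wedge}
Let $U$ be an $R$-valued point lying in a chart.
\begin{enumerate}
\item As $\Sigma'$ varies, the elements
$$\sum_\alpha\langle\Sigma'|\iota_\alpha\tau\rangle\,\alpha,\qquad
\sum_{\alpha,\beta}\langle\Sigma'|\iota_\beta\iota_\alpha\tau\rangle\,\alpha\otimes\beta,\qquad
\sum_\alpha\langle\Sigma'|\alpha\wedge\tau\rangle\,\alpha^*$$
span $U$, $\Lambda^2U$ and $U^\perp$ respectively. Their
coefficients are linear in the Pl\"ucker coordinates.
\item One has $fU\subseteq U$ if and only if $J(f)\tau\in R\tau$.
In that case the eigenvalue is $\tr((\pi-\pi_-)f)$, where $\pi$ is
any projector onto $U$ with open and bounded kernel.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau=\bigwedge u_\alpha$ in the chart $\Sigma$. Contracting
all but one or two factors gives finite combinations of the
$u_\alpha$ or of the $u_\alpha\wedge u_\beta$. The choices
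$\Sigma'=\Sigma-\alpha$ and $\Sigma'=\Sigma-\alpha-\beta$ give
these generators up to sign. The case of $U^\perp$ is dual.

Let $\pi$ be the projector along the monomials not in $\Sigma$. By
the Leibniz rule, the coefficient of $|\Sigma\rangle$ in $J(f)\tau$
is $c=\tr((\pi-\pi_-)f)$. The coefficient of
$|\Sigma-\alpha+\beta\rangle$ in $J(f)\tau-c\tau$ is, up to sign,
that of $\beta$ in $(1-\pi)fu_\alpha$. If all of these vanish, the
Leibniz rule gives $J(f)\tau=c\tau$. Finally, if $fU\subseteq U$
and $\pi_1$ is another such projector, then $S=(\pi-\pi_1)f$
satisfies $\tr S=\tr(\pi S)=\tr(S\pi)=0$.
\end{proof}

The condition $\Tr(U)\subseteq U$ means that $U=A\oplus M$, with
$A=\Tr(U)$ a point of $\gr(V^0)$ and $M=U\cap V'$ a point of
$\gr(V')$. We keep this notation throughout.

\begin{defn}
Fix integers $\chi$ and $g_0\geq0$, and put $\chi_0=1-g_0$. The
Hurwitz scheme $\cH$ is the closed subscheme of $\gr^\chi(V)$
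defined by
$$1\in U,\qquad U\cdot U\subseteq U,\qquad \Tr(U)\subseteq U,\qquad
\chi(\Tr U)=\chi_0 .$$
\end{defn}

By Theorems~4.8 and~4.9 of~\cite{MP2}, this is the part with these
invariants of the scheme $\cH^\infty(e_1,\dots,e_r)$ studied there.
We need its modular meaning only for geometric points. Such a point
is the ring $H^0(Y-\{y_1,\dots,y_r\},\cO_Y)$ of a covering $Y\to X$
with fibre $\sum e_iy_i$ over $x$, expanded in compatible formal
parameters at these smooth points. Here $X$ is integral of
arithmetic genus $g_0$, and $A=H^0(X-x,\cO_X)$. The curve $Y$ is
reduced and possibly disconnected, each of its irreducible
components contains some $y_i$, and $\chi(\cO_Y)=\chi$.

We call the point a \emph{smooth covering} if $Y$ is smooth. Then
$X$ is smooth too, because $A=U\cap V^0$ is normal. Every finite
covering of smooth curves with such a fibre satisfies the trace
condition. For a smooth covering, the ramification outside the
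marked fibre has degree
\begin{equation}\label{eq:b}
b:=2(n\chi_0-\chi)-(n-r).
\end{equation}

\section{$\tau$-functions and bilinear identities}

Let $\theta_j(v)$ be the coefficient of $z^j$ in $\frac1n\Tr(v)$,
and define
$$\Theta\,:=\,\sum_{j\geq0}(z^j\wedge)\circ\iota_{\theta_j}\,-\,
\sum_{j<0}\iota_{\theta_j}\circ(z^j\wedge).$$

\begin{thm}\label{thm:trace}
An $R$-valued point $U$ of $\gr(V)$ satisfies $\Tr(U)\subseteq U$
and $\chi(\Tr U)=\chi_0$ if and only if
\begin{equation}\label{eq:trace}
\Theta\,\tau\,=\,\chi_0\,\tau .
\end{equation}
\end{thm}

\begin{proof}
For each $j$, replace the monomials $z_1^{je_1},\dots,z_r^{je_r}$
by $z^j$ and a basis of their traceless combinations, by a
substitution of determinant $1$. The other monomials are already
traceless. The new basis is the union of a basis of $V^0$ and a
basis of $V'$, and the new Pl\"ucker coordinates are finite linear
combinations of the old ones.

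In this basis $\Theta$ multiplies $|\Sigma\rangle$ by the index of
the span of $\Sigma\cap V^0$. So (\ref{eq:trace}) says that
$p_\Sigma=0$ unless this index is $\chi_0$. This holds if
$U=A\oplus M$ with $\chi(A)=\chi_0$, since then
$\tau=\tau_A\wedge\tau_M$. Conversely, assume (\ref{eq:trace}) and
work in a chart $\Sigma$. By (\ref{eq:chart}), $x_{\alpha\beta}=0$
whenever $\alpha$ and $\beta$ lie in different summands. Hence
$U=A\oplus M$, and $\chi(A)=\chi_0$.
\end{proof}

We now pass to $\tau$-functions, in the form given by the
$r$-component boson--fermion correspondence (\cite{KL}). For
$m\in\Z^r$ put $|m|=\sum m_i$, and let $|m\rangle$ be the product
of the $z_i^k$ with $k<m_i$. The factors are ordered by $i$ and
then by decreasing $k$, with the convention that fermions of the
$i$-th component acquire the sign
$\epsilon_i(m)=(-1)^{m_1+\dots+m_{i-1}}$. For variables
$t=(t^{(i)}_k)$, set
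$$\tau_m(t):=\Big\langle m\Big|\exp\Big(\sum_{i,\,k\geq1}t^{(i)}_kJ(z_i^{-k})\Big)\tau\Big\rangle,
\qquad \xi_i(t):=\sum_{k\geq1}t^{(i)}_kz_i^{-k}.$$
Let $\delta_i$ be the $i$-th unit vector. As usual, $t+[z_i]$ is
obtained by adding $z_i^k/k$ to each $t^{(i)}_k$.

\begin{thm}\label{thm:hirota}
Let $U$ be an $R$-valued point of $\gr^\chi(V)$.
\begin{enumerate}
\item One has $1\in U$ if and only if, for all $m$ with
$|m|=\chi+1$,
\begin{equation}\label{eq:unit}
\sum_{i=1}^r\epsilon_i(m)\res_{z_i=0}\,z_i^{-m_i}e^{\xi_i(t)}\,
\tau_{m-\delta_i}(t-[z_i])\,dz_i=0 .
\end{equation}
\item One has $\res(fg\,dh)=0$ for all $f,g,h\in U$ if and only if,
for all $l,m$ with $|l|=\chi-2$ and $|m|=\chi-1$,
\begin{multline}\label{eq:hirota}
\sum_{i=1}^r\epsilon_i(m)\res_{z_i=0}\,z_i^{2l_i+m_i}e^{-\xi_i(2t+s)}\,\cdot\\
\cdot\,\tau_{l+2\delta_i}(t+2[z_i])\,\tau_{m+\delta_i}(s+[z_i])\,dz_i=0 .
\end{multline}
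\end{enumerate}
\end{thm}

\begin{proof}
The Taylor coefficients of the covectors
$\langle m|\exp(\sum t^{(i)}_kJ(z_i^{-k}))$ have the same span as
the covectors $\langle\Sigma'|$. We may therefore use them in
Lemma~\ref{lem:wedge}(1). By the vertex operator formulae, the
generating series of $U^\perp$ and of $U$ have $i$-th components
$$\epsilon_i(m)z_i^{-m_i}e^{\xi_i(t)}\tau_{m-\delta_i}(t-[z_i])\,dz_i,
\qquad
\epsilon_i(m)z_i^{m_i}e^{-\xi_i(s)}\tau_{m+\delta_i}(s+[z_i]) .$$
These are the Baker-Akhiezer functions of~\cite{MP2}, up to
normalization. Pairing the first one with $1$ proves (1).

The generating series of $\Lambda^2U$ has $(i,i)$-component
$$(z_iz_i')^{l_i}\,(z_i-z_i')\,e^{-\xi_i(t)-\xi_i'(t)}\,
\tau_{l+2\delta_i}(t+[z_i]+[z_i']),$$
where the prime refers to the second tensor factor. Differentiating
in $z_i$ and putting $z_i'=z_i$ realizes the map
$f\otimes g-g\otimes f\mapsto g\,df-f\,dg$. The result is
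$z_i^{2l_i}e^{-\xi_i(2t)}\tau_{l+2\delta_i}(t+2[z_i])\,dz_i$. Hence
(\ref{eq:hirota}) says that
$$\res\big(h\,(g\,df-f\,dg)\big)=0\qquad\text{for all }f,g,h\in U.$$
Equivalently, $\res(fg\,dh)$ is symmetric in its three arguments.
Its cyclic sum is $\res d(fgh)=0$, so it is symmetric if and only
if it vanishes.
\end{proof}

\begin{defn}
We denote by $\cZ$ the closed subscheme of $\gr^\chi(V)$ defined by
the linear equations (\ref{eq:trace}) and (\ref{eq:unit}) and the
bilinear equations (\ref{eq:hirota}).
\end{defn}

\begin{cor}\label{cor:HinZ}
Every $R$-valued point of $\gr(V)$ that is a subalgebra satisfies
$\res(fg\,dh)=0$. In particular, $\cH$ is a closed subscheme of
$\cZ$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:wedge}(2), $\tau$ is an eigenvector of both
$J(fg)$ and $J(h)$. It is therefore killed by their commutator,
which is $\pm\res(fg\,dh)$.
\end{proof}

\section{Algebro-geometric solutions}

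Let $U$ be a point of $\cZ$ with values in an algebraically closed
field $k$. Define
$$N:=\{w\in V_k\;|\;\res(w\,dU)=0\},\qquad D:=\dim N/U .$$
The equations say that $U\subseteq U\cdot U\subseteq N$. The map
$d\colon V/V_+\to\Omega/\Omega_+$ is injective, with cokernel of
dimension $r$. Hence $dU$ is a point of $\gr(\Omega)$ of index
$\chi-r-c$, where $c=\dim(U\cap k^r)$, and
\begin{equation}\label{eq:D}
D\,=\,\dim U^\perp/dU\,=\,r+c-2\chi .
\end{equation}

{\it We say that $U$ is non-degenerate if, for every $w\in N$ not
in $U$, the bilinear form $(f,h)\mapsto\res(wf\,dh)$ on $U$ has
rank greater than $D$.}

\begin{lem}\label{lem:smooth}
Let $U$ be the ring of a smooth curve $Y$, and let $K\subset V_k$
be its total quotient ring. Then $K\cap N=U$, and $U$ is
non-degenerate.
\end{lem}

\begin{proof}
Suppose that $w\in K$ has a pole of order $\nu>0$ at a point
$q\in\Spec U$. Choose $h\in U$ vanishing to order exactly $\nu$ at
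$q$, and to high order at the other poles of $w$ in $\Spec U$. By
the residue theorem, $\res(w\,dh)=-\res_q(w\,dh)\neq0$. This proves
the first claim.

Now let $w\in N$ give a form of finite rank. Then $wf\in N$ for all
$f$ in a subspace of finite codimension of $U$. Since $D$ is
finite, $wf\in U$ for all $f$ in a smaller such subspace, which
contains a unit of $V_k$. Thus $w\in K\cap N=U$.
\end{proof}

\begin{thm}\label{thm:main}
A geometric point of $\cZ$ is a smooth covering if and only if it
is non-degenerate. These points form an open subscheme
$\cH^{\rm sm}$ of $\cZ$, which is contained in $\cH$ as a scheme.
Thus $\cH$ and $\cZ$ coincide near every smooth covering.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:HinZ} and Lemma~\ref{lem:smooth}, it suffices
to prove the following. If the geometric fibre $U_u$ at $u\in\cZ$
is non-degenerate, then over a neighbourhood of $u$ the universal
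subspace is an algebra with normal geometric fibres. Let $\Spec R$
be a neighbourhood of $u$ contained in a chart, and let $U$ be the
corresponding $R$-valued point. We shrink $\Spec R$ when necessary.

We begin by replacing $N$ with a family. Omitting $c$ of the basis
vectors $u_\alpha$, we get a summand $U'\subseteq U$ such that
$d\colon U'_u\to dU_u$ is bijective. Take a chart $\Sigma'$ of
$\gr(\Omega)$ containing $dU_u$. The matrix of $d$ from $U'$ to the
span of $\Sigma'$ is block triangular, with one finite square block
and one invertible diagonal block. It is invertible at $u$, hence
near $u$. So $dU'$ is an $R$-valued point of $\gr(\Omega)$.

Its annihilator $N'\subset V_R$ contains $U\cdot U$, and the fibre
of $N'$ at $u$ is $N$. We may assume that $H:=N'/U$ is free of rank
$D$. Since $U\cdot U\subseteq N'$, there is a well-defined bilinear
map
$$\mu\colon U\times H\longrightarrow\Hom_R(U',R),\qquad
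\mu(f,[w])(h')=\res(fw\,dh') .$$
Associativity and commutativity of $V_R$ give
\begin{equation}\label{eq:key}
\mu(f,[gh])\,=\,\mu(h,[gf])\qquad\text{for all }f,g,h\in U .
\end{equation}

Let $F\subset U$ and $F'\subset U'$ be $\C$-spans of finitely many
basis vectors. The classes $[w]\in\PP(H_u)$ for which
$\mu(\cdot,w)$ has rank at most $D$ on $F\times F'$ form a closed
set. These sets decrease as $F$ and $F'$ grow, and by
non-degeneracy their intersection is empty. So one of them is
empty. Since $\PP(H)\to\Spec R$ is proper, we may assume:
\begin{quote}
$(\ast)$ At every geometric point of $\Spec R$, and for every
non-zero $w$ in the fibre of $H$, the rank of $\mu(\cdot,w)$ on
$F\times F'$ exceeds $D$.
\end{quote}
This property persists when $F$ is enlarged. From now on we regard
the values of $\mu$ as elements of $G:=\Hom_\C(F',R)$.

Fix a point $v\in\Spec R$, with geometric residue field $k$, and a
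basis vector $u_\alpha$. Enlarge $F$ so that it contains
$u_\alpha$. For each $[w]\in\PP(H_v)$, the $h\in F\otimes k$ with
$\mu(h,w)=0$ form a subspace of codimension greater than $D$,
whereas $\dim\PP(H_v)=D-1$. Hence the $h$ for which $\mu(h,\cdot)$
is injective on $H_v$ form a dense open subset of $F\otimes k$.
This subset contains a $\C$-basis of $F$.

Let $h$ belong to that basis, and localize at $v$. Then $\mu(h,H)$
is a direct summand of $G$ of rank $D$. Consider the map of finite
free modules
$$\varphi\colon H\longrightarrow\Hom_\C\big(F,\,G/\mu(h,H)\big),
\qquad \varphi(w)(f)=\mu(f,w).$$
By $(\ast)$ it is injective over the residue field, so it is
injective. By (\ref{eq:key}), $\varphi([gh])=0$ for all $g\in U$.
Thus $[gh]=0$ and, by linearity, $[gu_\alpha]=0$ in the
localization of $H$. Since $v$ and $\alpha$ are arbitrary,
$U\cdot U\subseteq U$.

Finally, let $w$ lie in the normalization of a geometric fibre
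$U_v$. The normalization is a subalgebra and a point of the
Grassmannian. By Corollary~\ref{cor:HinZ}, $w\in N'_v$ and
$\mu(\cdot,[w])=0$. Then $(\ast)$ gives $w\in U_v$.
\end{proof}

\begin{cor}\label{cor:chir}
If $\chi=r$, then $\cZ=\cH$. This applies in particular when $n=1$
and $g_0=0$.
\end{cor}

\begin{proof}
Since $c\leq r$, formula (\ref{eq:D}) gives $D=0$. So every point
is non-degenerate.
\end{proof}

The degenerate solutions also come from coverings, even though they
are not assumed to be closed under multiplication. Two subspaces
are called \emph{commensurable} if their intersection has finite
codimension in both.

\begin{thm}\label{thm:solutions}
Let $U$ be a complex point of $\cZ$. There is a unique smooth
covering $B\in\gr(V)$, with fibre of type $(e_1,\dots,e_r)$, that
is commensurable with $U$. Moreover $\chi(B)\geq\chi(U)$, with
equality if and only if $U=B$.
\end{thm}

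\begin{proof}
Consider the subalgebra
$$K:=\{v\in V\;|\;\dim (vU+U)/U<\infty\}.$$
It contains $U$, because $U\cdot U\subseteq N$. If $v\in K$ is a
unit of $V$, then $U\cap vU$ has finite codimension in $vU$. It is
thus a point of $\gr(V)$ and has finite codimension in $U$ as well.
So $v^{-1}\in K$.

Let $a\in K$ have a pole in each component of $V$. We claim that
\begin{equation}\label{eq:fg}
U\subseteq\C[a]\cdot F\qquad\text{for some finite-dimensional }F\subset U .
\end{equation}
Indeed, let $F$ consist of the elements of $U$ with poles of order
at most $\nu$, where $\nu\geq0$ is so large that $U=(U\cap aU)+F$.
An element $u\in U$ outside $F$ can be written $u=au'+f$ with
$u'\in U$ and $f\in F$. The maximal pole order of $u'$ is smaller
than that of $u$, and (\ref{eq:fg}) follows by induction.

Thus $\C(a)U$ is finite-dimensional over $\C(a)\subseteq K$. Choose
$U_0\subseteq U$ of finite codimension such that $E:=\C(a)U_0$ has
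the least possible dimension. For $v\in K$, the subspace
$\{u\in U_0\,|\,vu\in U_0\}$ has finite codimension, so it also
spans $E$. Hence $vE\subseteq E$. Since $E$ contains a unit of $V$,
the algebra $K$ is finite over $\C(a)$. Being reduced, it is the
ring of rational functions of a smooth projective curve $Y$.

The $r$ valuations of $V$ define points $y_1,\dots,y_r$ of $Y$.
Since $U$ contains elements with arbitrary large pole orders, these
points are distinct and the completion of $K$ at $y_i$ is
$\C((z_i))$. Every component of $Y$ contains some $y_i$, because
$K\subset V$. Let $B=H^0(Y-\{y_1,\dots,y_r\},\cO_Y)$, and apply
(\ref{eq:fg}) with $a\in B$. We find that $U$ is contained in the
space of rational functions whose poles on $\Spec B$ are bounded by
a fixed effective divisor. That space is a point of $\gr(V)$
containing both $U$ and $B$, so these are commensurable.

The algebra $B\cap V^0$ is normal and commensurable with
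$U\cap V^0=A$. It is therefore the ring of a smooth pointed curve
$(X,x)$. Its non-constant elements have poles exactly at the $y_i$,
and so the induced covering $Y\to X$ has fibre $\sum e_iy_i$ over
$x$. For uniqueness, note that two commensurable smooth coverings
are both the normalization of their intersection.

Put $U_1=U\cap B$. The form $\res(u\,db)$ vanishes on $U\times U$
and on $B\times B$, so it defines a pairing of $U/U_1$ with
$B/U_1$. By Lemma~\ref{lem:smooth} applied to $B$, the left kernel
is zero. Hence $\chi(U)\leq\chi(B)$.

If equality holds, the pairing is perfect. Let $w\in U\cdot U$. The
linear form $b\mapsto\res(w\,db)$ on $B$ vanishes on $U_1$, so it
equals $\res(u\,db)$ for some $u\in U$. By Lemma~\ref{lem:smooth},
$w-u\in B$. This element pairs to zero with $U$, so it lies in
$U_1$, and $w\in U$. Thus $U$ is an algebra. Its poles on $\Spec B$
are bounded, so it has none. Therefore $U\subseteq B$, and $U=B$
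because the indices agree.
\end{proof}

\begin{rem}
A solution need not be contained in $B$. For $n=1$, the span of
$z,1,z^{-3},z^{-4},\dots$ is a solution of index $0$, and
$B=\C[z^{-1}]$.
\end{rem}

\section{The degree of the equations}\label{sec:degree}

Let $\cQ_d\subseteq\gr^\chi(V)$ be the zero scheme of \emph{all}
forms of degree $d$ in the Pl\"ucker coordinates that vanish on
$\cH$. The condition $U\cdot U\subseteq U$ reads $\res(fg\eta)=0$
for $f,g\in U$ and $\eta\in U^\perp$, and it is cubic by
Lemma~\ref{lem:wedge}. Hence
$$\cH=\cQ_3\subseteq\cQ_2\subseteq\cZ .$$
A \emph{line} is the family of subspaces strictly between two
points $U_1\subset U_2$ with $\dim U_2/U_1=2$. The Pl\"ucker
coordinates restrict to linear forms on it. So a line that meets
$\cH$ in a scheme of length greater than $d$ is contained in
$\cQ_d$.

\begin{prop}\label{prop:linear}
Let $B\in\cH$ be a smooth covering with $b>0$. Every neighbourhood
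of $B$ contains complex points of $\cQ_1$ that are not in $\cH$.
\end{prop}

\begin{proof}
Let $q\in\Spec B$ be a ramification point. Choose a rational vector
field $\partial$ with a simple pole at $q$ and no other pole on
$\Spec B$. Over the dual numbers,
$B_\varepsilon=(1+\varepsilon\partial)B[\varepsilon]$ is an
algebra. Since $da$ vanishes at $q$ for $a\in A$, we have
$\partial A\subseteq B$, and so
$A[\varepsilon]\subseteq B_\varepsilon$. A simple pole at a
ramification point does not contribute a pole to the trace, so
$\Tr(\partial B)\subseteq A$. Thus $B_\varepsilon$ is a point of
$\cH$.

Write $\partial f\equiv\lambda(f)w$ modulo $B$, where $w$ has a
simple pole at $q$ and no other pole on $\Spec B$. The line
$B_s=\{f+s\lambda(f)w\,|\,f\in B\}$ has tangent vector
$B_\varepsilon$, so it lies in $\cQ_1$. For $s\neq0$, the space
$B_s$ contains functions with a simple pole at $q$ and none with a
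double pole. It is therefore not an algebra.
\end{proof}

\begin{lem}\label{lem:mixed}
Every $R$-valued point $A\oplus M$ of $\cQ_2$ satisfies
$A\cdot M\subseteq M$ and $\Tr(M\cdot M)\subseteq A$.
\end{lem}

\begin{proof}
On $\gr(V^0)\times\gr(V')$, the Pl\"ucker coordinates of $U$ are
the products of those of $A$ and those of $M$. The two conditions
read $\res(am\eta)=0$ for $\eta\in M^\perp$, and
$\res(\Tr(mm')\eta)=0$ for $\eta\in A^\perp$. Here the annihilators
are taken in $V'dz$ and $V^0dz$. By Lemma~\ref{lem:wedge} both
conditions have bidegree $(1,2)$. After multiplication by the
coordinates of $A$, they become quadrics vanishing on $\cH$.
\end{proof}

\begin{thm}\label{thm:local}
Let $B\in\cH$ be a complex point whose base curve $X$ is smooth. If
$Y$ is smooth or $n=2$, then $\cQ_2=\cH$ near $B$. Otherwise, every
neighbourhood of $B$ contains complex points of $\cQ_2$ that are
not in $\cH$.
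\end{thm}

\begin{proof}
If $Y$ is smooth, apply Theorem~\ref{thm:main}. If $n=2$, then
$V'\cdot V'\subseteq V^0$, so by Lemma~\ref{lem:mixed} a point of
$\cQ_2$ is an algebra as soon as $A$ is one. Now $A$ is a solution
of the system for $n=1$, and Theorem~\ref{thm:main} applies to it
near the smooth curve $X$.

Assume that $n\geq3$ and $Y$ is singular. Write $B=A\oplus M$, let
$\wt B=A\oplus\wt M$ be its normalization, and put
$\delta=\dim\wt M/M\geq1$. Let $T$ be the variety of chains of
$A$-modules $\wt M=M_0\supset\dots\supset M_\delta$ with
one-dimensional quotients. It is built by successively taking the
product with $\Spec A$ and a projective bundle, so it is
irreducible. The image of the morphism $T\to\gr^\chi(V)$ given by
$A\oplus M_\delta$ contains $B$.

On a dense open subset of $T$, the quotients are supported at
distinct points $x_1,\dots,x_\delta$ over which $\wt B$ is
unramified. Fix such points. The fibre of $\wt M$ at $x_j$ is
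$E=\{v\in\C^n\,|\,\sum v_a=0\}$, and $M_\delta$ is determined by
linear forms $\ell_1,\dots,\ell_\delta\in E^*$, one at each $x_j$.
A quadric restricts to a form of degree $2$ in each $\ell_j$.

If every $\ell_j$ is a root $v_a-v_{a'}$, then $A\oplus M_\delta$
is obtained by gluing pairs of points in the fibres, and it belongs
to $\cH$. A quadratic form on $E^*$ that vanishes on all roots is
zero, because it vanishes on the basis $v_a-v_n$ and on the
differences of its elements. Applying this to one $\ell_j$ at a
time, we see that the image of $T$ lies in $\cQ_2$.

On the other hand, the only hyperplanes of $\C^n$ that are unital
subalgebras are those given by $v_a=v_{a'}$. So $A\oplus M_\delta$
is not an algebra unless $\ell_1$ is proportional to a root. Since
$n\geq3$, the points that are not algebras are dense in $T$.
\end{proof}

The next result treats \'etale coverings of affine curves of genus
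one. Their index is $\frac12(r-n)$, the value excluded
in~\cite{MP2}.

\begin{prop}\label{prop:genusone}
If $g_0=1$, $b=0$ and $n\geq2$, then $\cQ_2=\cH$.
\end{prop}

\begin{proof}
Let $U=A\oplus M$ be a point of $\cQ_2$ with values in a local ring
$R$ with residue field $k$. We have $\chi(A)=0$ and
$\chi(M)=\frac12(r-n)$.

First we find a differential $\omega$ with $M\omega=M^\perp$. Work
over $k$. Since $1\in A$ and $\chi(A)=0$, the space $A^\perp$
contains a non-zero regular differential $\omega$, of order
$\nu\geq0$ say. Lemma~\ref{lem:mixed} gives
$M\omega\subseteq M^\perp$. Since $V_+dz$ has colength $n-r$ in
$\Omega_+$,
$$\chi(M\omega)=\chi(M)+(n-r)+\nu(n-1)=\chi(M^\perp)+\nu(n-1).$$
Hence $\nu=0$ for every such $\omega$. It follows that $A$ is
complementary to $kz^{-1}+zk[[z]]$. Over $R$, therefore, $A$ has a
basis consisting of $1$ and of elements $z^{-j}+x_jz^{-1}+O(z)$
with $j\geq2$. Put $\omega=h\,dz$, where $h=1-\sum x_jz^{j-1}$.
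Then $\omega\in A^\perp$, and the inclusion
$M\omega\subseteq M^\perp$ is an equality because the indices
agree.

Next we show that
\begin{equation}\label{eq:AMM}
A\,=\,R+I,\qquad\text{where } I:=\Tr(M\cdot M).
\end{equation}
The trace form on $V'$ is non-degenerate, so $I$ contains an
element with leading term $z^{-j}$ for every large $j$. Thus $A/I$
is finitely generated, and by Nakayama's lemma we may assume $R=k$.
Since $M\omega=M^\perp$, we have $I^\perp=S\omega$, where
$S=\{a\in k((z))\,|\,aM\subseteq M\}$. This is a subalgebra and a
point of the Grassmannian, so $S\cap k[[z]]=k$ and $\chi(S)\leq1$.
If $\chi(S)\leq0$, then $I=A$. If $\chi(S)=1$, then $I$ has
codimension $1$ in $A$, and $S$ contains an element $a$ with a
simple pole. As $\res(a\omega)\neq0$, we get $1\notin I$. This
proves (\ref{eq:AMM}).

We now claim that the points of $\cH$ satisfy
\begin{equation}\label{eq:current}
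\Big(2J(g)+\sum_{i=1}^r(e_i-1)\,g_{i,0}\Big)\tau=0\qquad\text{for all }g\in M,
\end{equation}
where $g_{i,0}$ is the constant term of the $i$-th component of
$g$. For such a point $U\omega\subseteq U^\perp$, with equality by
comparison of indices. Let $\dagger$ denote the adjoint for the
form $\res(vv'\omega)$. If $\pi$ is a projector onto $U$ as in
Lemma~\ref{lem:wedge}(2), then so is $1-\pi^\dagger$. Moreover $g$
is self-adjoint. Hence the eigenvalue $c(g)$ of $J(g)$ equals both
$\tr((1-\pi^\dagger-\pi_-)g)$ and
$\tr((\pi^\dagger-\pi_-^\dagger)g)$. Adding them,
$$2c(g)=\tr\big((1-\pi_--\pi_-^\dagger)g\big).$$
Here $\pi_-^\dagger=h^{-1}\pi'h$, where $\pi'$ is the projector
onto the monomials $z_i^j$ with $j>-e_i$. Directly,
$$\tr\big((1-\pi_--\pi')g\big)=-\sum_i(e_i-1)g_{i,0}.$$
By Tate's formula for the residue (\cite{T}), the remaining term
$\tr((\pi'-h^{-1}\pi'h)g)$ is $\pm\res(g\,dh/h)$. It vanishes
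because $h\in R[[z]]$ and $\Tr(g)=0$. This proves
(\ref{eq:current}).

The module $M$ is spanned by the elements $f-\frac1n\Tr(f)$, with
$f$ as in Lemma~\ref{lem:wedge}(1). So (\ref{eq:current}) is a
system of quadrics, and it holds on $\cQ_2$. For a point $U$ of
$\cQ_2$, Lemma~\ref{lem:wedge}(2) now shows that the algebra
$\{v\,|\,vU\subseteq U\}$ contains $M$. It then contains
$M\cdot M\subseteq U$, whose traceless part lies in $M$, and so it
contains $I$. By (\ref{eq:AMM}) it contains $U$.
\end{proof}

\begin{thm}\label{thm:global}
Assume that $\cH$ contains a smooth covering, and exclude the case
$g_0=1$, $b=1$, $n\geq3$. Then $\cH$ is an intersection of quadrics
with $\gr^\chi(V)$ if and only if one of the following holds:
\begin{enumerate}
\item $\chi=r$, that is, $Y$ is a disjoint union of $r$ projective
lines;
\item $g_0=0$ and $n=2$;
\item $g_0=1$, $b=0$ and $n\geq2$.
\end{enumerate}
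In all other cases $\cH$ is not an intersection of quadrics even as
a set.
\end{thm}

\begin{proof}
Case (1) is Corollary~\ref{cor:chir}, and case (3) is
Proposition~\ref{prop:genusone}. In case (2),
Corollary~\ref{cor:chir} shows that $A$ is an algebra, and we
conclude by Lemma~\ref{lem:mixed} as in the proof of
Theorem~\ref{thm:local}.

For the converse, we construct possibly disconnected coverings by
the Riemann existence theorem. Let $\sigma$ be a permutation of
cycle type $(e_1,\dots,e_r)$. We have $b\geq0$ and $\chi\leq r$.
Also $b\equiv n-r\pmod 2$, so $\sigma\cdot(12)^b$ is even when
$n\geq2$. We use the fact that every even permutation of $n$
letters is a product of two $n$-cycles (\cite{Be}). In particular,
it is a commutator.

Suppose first that $n\geq3$, and that either $g_0=0$ and $\chi<r$,
or $g_0\geq1$ and $b\geq2$. In the first case $b-2\geq n-r$, so
$\sigma$ is a product of $b-2$ transpositions. In the second,
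$\sigma\cdot(12)^{b-2}$ is a commutator. Either way there is a
smooth covering with base genus $g_0$ and index $\chi+1$. Gluing
two points of an unramified fibre gives a point of $\cH$ with $X$
smooth and $Y$ singular. Now apply Theorem~\ref{thm:local}.

The cases that remain are covered by $g_0\geq2$, and by $g_0=1$
with $n\leq2$ and $b\geq n-1$. Put $\kappa=4$ in the former case
and $\kappa=3$ in the latter. Let $\wt X$ be a smooth curve of
genus $g_0-\kappa+2$, with distinct points
$x,x_1,\dots,x_\kappa$. There is a smooth covering
$\wt Y\to\wt X$ with monodromy $\sigma$ at $x$, totally ramified
over $x_1,\dots,x_\kappa$, and with $b-(4-\kappa)(n-1)$ further
simple branch points. For $n\leq2$ this is only a question of
parity. For $\kappa=4$, cancel $\sigma\cdot(12)^b$ with two
$n$-cycles and take the other two inverse to each other. By the
Hurwitz formula, its ring $\wt A\oplus\wt M$ has index
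$\chi+\kappa-2$.

Let $I\subset\wt A$ be the ideal of $x_1,\dots,x_\kappa$. A
traceless function vanishes at a point of total ramification, so
$\Tr(\wt M\cdot\wt M)\subseteq I$. For $[s:s']\in\PP^1$, let
$A_{s,s'}$ be the preimage of the span of $1$ and
$(s,s',0,\dots,0)$ in $\wt A/I=\C^\kappa$. The subspaces
$A_{s,s'}\oplus\wt M$ form a line, with invariants $\chi$ and
$\chi_0$. Such a subspace is an algebra exactly when $A_{s,s'}$ is
one, that is, when $ss'(s-s')=0$. So the line meets $\cH$ in
exactly three points, and it lies in $\cQ_2$ but not in $\cH$.
\end{proof}

Since $b\equiv n-r\pmod2$, the excluded case does not arise when
$n-r$ is even. In particular, the classification is complete for
the schemes $\cH^\infty(g,g_0;1,\dots,1)$ of~\cite[\S5]{MP2},
whenever they contain a smooth covering.

\section{Final Remarks}

The proof of Theorem~\ref{thm:main} does not use equation
(\ref{eq:trace}). It therefore also shows that the moduli scheme of
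smooth curves with $r$ marked points and formal parameters is an
open subscheme of the scheme defined by (\ref{eq:unit}) and
(\ref{eq:hirota}). For smooth curves, these equations can thus
replace the trilinear ones of~\cite{MP1}.

We have not determined for which partitions $\cH$ is an
intersection of quadrics when $g_0=1$, $b=1$ and $n\geq3$. The
following example shows that Proposition~\ref{prop:genusone} does
not extend to this case.

\begin{exam}
Take $r=1$ and $n=6$, and put $u=z_1^{-1}$. Let $U_s$ be spanned by
$$1,\qquad w=u^4+su^3-\tfrac12s^2u^2,\qquad u^5,\qquad u^j\quad(j\geq7).$$
It is stable under the trace, with $\chi=-3$, $g_0=1$ and $b=1$.
All products of these generators lie in $U_s$, except possibly
$$w^2=u^8+2su^7-s^3u^5+\tfrac14s^4u^4 .$$
This lies in $U_s$ if and only if $s^5=0$. The Pl\"ucker
coordinates of $U_s$ have degree at most $2$ in $s$. So a quadric
vanishing on $\cH$ restricts to a polynomial of degree at most $4$
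that is divisible by $s^5$, hence to zero. For $s\neq0$, the point
$U_s$ belongs to $\cQ_2$ and not to $\cH$.
\end{exam}

\end{document}
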